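# Exact results on dynamic arrest in Quenched-Annealed and Equilibrated-Mixture lattice fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and closure theories indicate that the localization line of a hard-particle fluid in a porous matrix is reentrant for Equilibrated-Mixture (EM) systems. For Quenched-Annealed (QA) systems the theories leave a small reentrance that simulations do not resolve. We decide both questions, without any closure, for two hard-particle lattice fluids with local dynamics. For lattice hard spheres on a Bethe lattice we obtain the whole EM localization line explicitly and prove that it has a reentrant pocket at every coordination number. The QA line starts with zero slope and lies strictly below the percolation threshold at every positive fluid density. We then prove that the distinction persists in two and three dimensions, for dimers among monomer obstacles. There the EM threshold rises linearly with the fluid density, while the QA threshold is exactly constant on an interval of densities.

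---

Transport in a disordered porous material is commonly modelled by a binary mixture in which one species is immobile [1]. The matrix can be prepared in two ways. In a QA system the obstacles are equilibrated alone, and the fluid is added once they are frozen. In an EM system the two species are equilibrated together before one is frozen. Kim, Miyazaki and Saito found in simulations that adding fluid can release a localized EM system [2]. No such reentrance was seen in QA systems [2,3].

Theoretical accounts of this difference rest on approximate closures. Mode Coupling Theory (MCT) was extended to porous media by Krakoviack [4]. Juárez-Maldonado and Chávez-Rojo treated both protocols with the self-consistent generalized Langevin equation (SCGLE) theory [5]. They obtained a clear pocket for EM systems and a barely visible one for QA systems, whose existence they left open. MCT was then found to give a similar picture for the self dynamics, including a very small QA reentrance [6] (see also [7]).

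Exact treatments of arrest exist for kinetically constrained models on Bethe lattices [8], including randomly pinned ones [9]. Those models have no static interactions, so the two protocols produce the same matrix. To our knowledge, the protocol dependence of the localization line has not been derived from a local microscopic dynamics. The aim of this work is to derive it for two lattice fluids with hard cores.

Let $\phi_1$ and $\phi_2$ be the fractions of sites occupied by fluid and by obstacles. Every local fluid move allowed by the hard cores occurs at unit rate. The process is defined by the usual graphical construction [10], so whatever happens in a bounded region in a finite time results from finitely many moves.

The initial law $\mu$ is that of the matrix together with an equilibrium fluid. In both protocols, moving a fluid particle between admissible positions preserves $\mu$. As in Ref. [5], we use the mean squared displacement of a tagged particle. The system is *arrested* if $\gamma=\sup_t\langle|\Delta\mathbf R(t)|^2\rangle<\infty$, and *delocalized* if $\langle|\Delta\mathbf R(t)|^2\rangle\to\infty$.

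Percolation of the pores is not enough for delocalization, because fluid particles can obstruct one another. We use the following criterion. A position $y\ne x$ is an *outlet* of the particle at $x$ if finitely many allowed moves take that particle to $y$ and return every other particle to its starting place.

**Lemma 1.** *If the particle at $x$ has infinitely many outlets with positive probability, the system is delocalized.*

*Proof.* Consider pairs $(\eta,x)$ of a configuration and a tagged fluid particle, each weighted by $\mu(d\eta)$. The dynamics is reversible for this $\sigma$-finite measure. Its semigroup therefore converges strongly in $L^2$ to the projection $\Pi$ on invariant functions. An invariant function $g$ has zero Dirichlet form, so it is almost everywhere unchanged by each allowed move. Hence $g(\eta,x)=g(\eta^{x\to y},y)$ for every outlet $y$.

Let $N(\eta,x)$ count the outlets. Changing variables from $\eta$ to $\eta^{x\to y}$ and summing over $y$ gives

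$$\int_{x\in\eta} N(\eta,x)\,g(\eta,x)^2\,d\mu\le\sum_y\int_{y\in\eta}g(\eta,y)^2\,d\mu<\infty .$$

So $g=0$ where $N=\infty$. Take $g=\Pi\mathbf 1_K$, where $\mathbf 1_K$ indicates that the tagged particle is in a bounded set $K$. The probability of starting with $N=\infty$ and being in $K$ at time $t$ then tends to zero. Since $K$ is arbitrary, the mean squared displacement diverges. ∎

Our first system is the lattice version of equal hard spheres. Particles live on a Bethe lattice of coordination $k+1\ge3$, and no two occupy the same or adjacent sites. Fluid particles hop to neighbouring sites, and distances are measured along the lattice.

At total density $\phi<1/2$, the homogeneous equilibrium state is a Markov chain on the tree. The neighbours of a particle are empty, and those of an empty site are independently occupied with probability $a=\phi/(1-\phi)$. This is the only Gibbs state for $\phi<1/(k+1)$ [11]. At higher density it is the supercooled fluid branch.

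In the EM protocol $\phi=\phi_1+\phi_2$, and particles are pinned independently. A neighbour of an empty site then holds species $i$ with probability $a_i=\phi_i/(1-\phi)$, and $a=a_1+a_2$. Let $s$ be the largest root in $[0,a]$ of

$$s=a_2+a_1\left[1-(1-s)^k\right]^k , \tag{1}$$

and define

$$\alpha=(1-s)^{k-1},\qquad \beta=(k-1)(s-a_2)(1-s)^{k-2},\qquad q=\left[1-(1-s)^k\right]^{k-1},$$

$$A=k(1-a)+k^2a_1,\qquad B=k^2a_1q,\qquad \Omega=\alpha A+\frac{\beta(A-B)}{1-\alpha B}. \tag{2}$$

The product $\alpha B$ is the slope of the right side of Eq. (1) at its largest root, so $\alpha B\le1$. We set $\Omega=\infty$ when $\alpha B=1$.

**Theorem 1.** *For $\phi_1,\phi_2>0$, the EM system is arrested if $\Omega<1$ and delocalized if $\Omega>1$.*

We first identify the particles that can never move, adapting the recursion for rigid tokens of Demaine et al. [12]. Let $v$ be a particle and $u$ a neighbouring site. Call $v$ *stuck* with respect to $u$ if it is an obstacle, or if every neighbour $u'\neq u$ of $v$ is adjacent to another particle that is stuck with respect to $u'$. We take the largest solution of this rule, obtained by declaring every particle stuck and iterating. The probability that a given neighbour of an empty site is stuck with respect to that site is then the root $s$ of Eq. (1).

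If $v$ is not stuck, this shows up after finitely many iterations. By induction, $v$ can then be moved away from $u$ by finitely many moves in its own branch: push away the other particles adjacent to a suitable $u'$, and hop to $u'$.

Call a particle *frozen* if it is an obstacle, or if all its $k+1$ neighbours are adjacent to other stuck particles. By the preceding argument, a particle that is not frozen can be moved. The particles that block a frozen fluid particle are themselves frozen, so no frozen particle ever moves.

Call a site *free* if it is neither occupied by nor adjacent to a frozen particle. An unfrozen particle stays in its cluster of free sites. The definitions give the following description.

**(F)** *An empty site is free exactly when it has no adjacent obstacle and at most one stuck neighbour. An occupied site next to a free site is free.*

To construct outlets we use two facts from Ref. [12], valid for this hopping rule on a finite tree. A particle is called rigid if no sequence of moves displaces it.

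1. After the rigid particles and their neighbours are deleted, no remaining particle is rigid in the remaining forest.
2. Two configurations with equally many particles, neither containing a rigid one, are connected by moves.

Suppose a fluid particle at $o$ has a neighbour $o'$ whose other neighbours are all empty. Let $r$ be one of these, and let $\mathcal T$ be the branch rooted at $r$ pointing away from $o'$. A *bay* is a site of $\mathcal T$ that is empty together with three generations of its descendants. Let $Z_n$ count the bays in generation $n$ that are joined to $r$ by a free path.

**Lemma 2.** *If $\limsup Z_n/n=\infty$, the particle at $o$ has infinitely many outlets.*

*Proof.* Take $n$ with $Z_n>(k+2)(n+1)$, and let $S$ be the union of the $Z_n$ free paths. Delete the strict descendants of their bays. This changes no stuck relation elsewhere, since the children of a bay are empty.

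Each particle on or next to $S$ can be displaced by finitely many moves. Take a ball in the pruned tree that contains all these moves well inside it. From it remove the obstacles, their neighbours, and the neighbours of particles outside the ball. Then remove the rigid particles of the resulting forest, with their neighbours. The set $S$ and the particles adjacent to it survive in one component $F_0$. Moves in $F_0$ are allowed in the full system, and by fact 1 it contains no rigid particle.

Choose one of the bays, $b$. Restore a child and a grandchild below each of the others, obtaining a finite tree $F$. Let $K$ be the path from $r$ to $b$ together with its neighbours. Form a new configuration on $F$ by transferring the particles in $K$, of which there are fewer than $Z_n$, to distinct restored grandchildren.

Neither configuration has a rigid particle. The particles left in $F_0$ keep their former sequences of moves, and a transferred particle can hop to its parent. By fact 2, the transfer can be carried out by moves in $F$.

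The tagged particle can now walk from $o$ to a grandchild $y$ of $b$. Neither $o$ nor $y$ is adjacent to $F$, so the moves in $F$ can afterwards be reversed. Thus each of the $Z_n$ bays supplies an outlet. ∎

*Proof of Theorem 1.* Read a path starting from an empty site. At each step compute the stuck relations using only the preceding part of the path and the $k-1$ side branches of each site. Call the path *clean* if no obstacle lies on or next to it, and no empty site has two stuck neighbours among its side neighbours and its predecessor. By (F), a free path is clean.

Conversely, a clean path from $r$ to a bay is free. Otherwise some empty site $u$ has a stuck successor $v$ in addition to another stuck neighbour. Then $v$ is also stuck with respect to the next site $u'$, and $u'$ has a second stuck neighbour. By cleanliness, this must be the successor of $u'$. The same situation thus recurs at $u'$, and it cannot continue as far as the bay.

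Given the occupations along the path, the side branches are independent. An empty site has no stuck side neighbour with probability $\alpha$. It has exactly one, and that one mobile, with probability $\beta$. All side neighbours of a particle are blocked with probability $q$.

We use four states. The first two are an empty site with zero or one stuck neighbour so far. The last two are a fluid particle that is not, or is, stuck with respect to the next site. In this order, clean paths have the transfer matrix

$$W=\begin{pmatrix}(1-a)\alpha&(1-a)\beta&a_1&0\\(1-a)\alpha&(1-a)\beta&a_1(1-q)&a_1q\\ \alpha&\beta&0&0\\0&\alpha&0&0\end{pmatrix}.$$

This matrix is primitive. A path of length $n$ is therefore clean with probability between two constant multiples of $\lambda^n$, where $\lambda$ is the Perron eigenvalue.

Particle states are never consecutive, and eliminating them from $kW$ gives

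$$M=\begin{pmatrix}\alpha A&\beta A\\ \alpha(A-B)&\beta(A-B)+\alpha B\end{pmatrix},\qquad \det(I-M)=(1-\alpha A)(1-\alpha B)-\beta(A-B).$$

The spectral radii of $kW$ and $M$ lie on the same side of $1$. If $\Omega<1$, both leading minors of $I-M$ are positive, so $k\lambda<1$. If $\Omega>1$, the determinant is negative, so $k\lambda>1$.

When $k\lambda<1$, a free cluster reaches distance $n$ with probability at most $C(k\lambda)^n$. Hence $\gamma<\infty$.

When $k\lambda>1$, we apply the second-moment method for percolation on trees [13], conditioning on $r$ being empty. Any clean path can be continued by a bay at a bounded cost in probability, so $\langle Z_n\rangle\ge c(k\lambda)^n$.

If two free paths separate at generation $j$, their three segments outside the branch point are clean. These segments are independent given the state of that point. Therefore

$$\langle Z_n^2\rangle\le C\sum_{j=0}^n(k\lambda)^{2n-j}\le C'(k\lambda)^{2n}.$$

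By the Paley–Zygmund inequality, $Z_n\ge\langle Z_n\rangle/2$ with probability bounded away from zero. With positive probability this holds for infinitely many $n$. The configuration required near $o$ has positive probability and, given that $r$ is empty, is independent of $\mathcal T$. Lemmas 2 and 1 complete the proof. ∎

The shape of the diagram can now be read off. For small $a_1$, Eqs. (1) and (2) give

$$\Omega=k(1-a_2)^{k-1}\left[1-a_2+(k-1)a_1\right]+O(a_1^2). \tag{3}$$

The line $\Omega=1$ is thus $a_2=1-k^{-1/k}+(k-1)a_1/k+O(a_1^2)$. Using $\phi_i=a_i/(1+a)$, it becomes

$$\phi_2=\phi_p+\frac{k^{-1/k}-k^{-1}}{2-k^{-1/k}}\,\phi_1+O(\phi_1^2),\qquad \phi_p=\frac{1-k^{-1/k}}{2-k^{-1/k}}. \tag{4}$$

Here $\phi_p$ is the percolation threshold of the *void* sites, those neither occupied by nor adjacent to an obstacle. The slope is positive for every $k\ge2$.

At the other extreme, let $a\to1$. The right side of Eq. (1) exceeds $s$ at $s=1-2(1-a)$, so its largest root tends to $1$. Then $\alpha\to0$ and $A-B\to0$, so $\Omega\to0$. For $\phi_2$ slightly above $\phi_p$, adding fluid therefore produces the sequence **arrested, delocalized, arrested**.

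For example, take $k=2$, where $\phi_p\approx0.2265$. The values $a_1=1/8$ and $a_2=0.3488$ give $s=2/5$ and $\Omega\approx1.0095$. The state $(\phi_1,\phi_2)\approx(0.085,\,0.2367)$ is thus inside the pocket, at a density where the equilibrium state is unique.

Equation (1) also contains a discontinuous freezing transition. The frozen fraction of the fluid is $[1-(1-s)^k]^{k+1}$, and it jumps where a new largest root appears. For $k=2$, putting $t=1-s$ in $\alpha B=1$ gives this line as

$$a_1=\frac1{4t(1-t^2)},\qquad a_2=\frac{(1-t)(3t-1)}{4t},\qquad \frac13\le t<\frac1{\sqrt3}.$$

It starts at the bulk value $\phi_1=27/59$ and ends at a cusp, as in the pinned model of Ref. [9]. Along it $\Omega=\infty$, so part of the fluid freezes while the rest is still delocalized.

In the QA protocol the matrix is the homogeneous state of density $\phi_2>0$, and we write $a_0=\phi_2/(1-\phi_2)$. The fluid is in any Gibbs state of activity $z$ on the void sites.

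**Theorem 2.** *For every $z>0$ there is $\varepsilon(z)>0$ such that the QA system is arrested for all $\phi_2>\phi_p-\varepsilon(z)$. It is delocalized if*

$$k(1-a_0)^k\left[1-\tfrac12k(k+1)z^2\right]>1. \tag{5}$$

Since $\phi_1$ is of order $z$ at small activity, the QA line leaves $\phi_p$ with zero slope. It never returns to $\phi_p$.

*Proof.* A path of $n$ sites is void with probability proportional to $(1-a_0)^{kn}$. This proves arrest for $\phi_2>\phi_p$.

Now let $\phi_2$ be near $\phi_p$, and condition on the path being void. Divide it into triples $u,v,u'$, and choose side neighbours $w$ of $u$ and $w'$ of $u'$. Call a triple *narrow* if $w$ and $w'$ are void, and if each of their children and each side neighbour of $v$ is adjacent to an obstacle. Triples are narrow independently, with probability at least some $c>0$.

If a narrow triple has fluid particles at $w,v,w'$, then $u$ has two stuck neighbours and the path is not free. Given the matrix and the fluid outside these three sites and their neighbours, this has probability at least $c_z=z^3(1+z)^{-3k-6}$. The expected number of free paths of length $n$ is therefore at most

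$$C\left[k(1-a_0)^k(1-c\,c_z)^{1/3}\right]^n .$$

The bracket is below $1$ in a neighbourhood of $\phi_p$, which proves the first claim.

For the second, fix the matrix and the local configuration near $o$ required in Lemma 2. Every conditional occupation probability is at most $z$, so the fluid in $\mathcal T$ can be coupled to lie within independent marks of density $z$.

Call a site good if it is void and has at most one marked neighbour. A good path is free, by (F). Its probability is comparable to $\lambda_*^n$, where $\lambda_*$ is the Perron eigenvalue of a primitive transfer matrix indexed by the marks of two consecutive sites. Harris' inequality gives $\lambda_*\ge(1-a_0)^k[1-k(k+1)z^2/2]$.

Count the good paths that end in a bay containing neither obstacles nor marks. The two moment bounds above apply to this count: for pairs, discard the conditions within distance two of the branch point to obtain independence. Under (5) we have $k\lambda_*>1$, and Lemmas 2 and 1 apply. ∎

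We next show that the distinction between the protocols does not depend on the absence of loops. Let $G$ be a connected periodic graph of degree three whose bond percolation threshold satisfies $p_c<2/3$. Let $L$ be its line graph. The sites of $L$ are the bonds of $G$, each has four neighbours, and each vertex of $G$ gives a triangle of $L$.

In two dimensions take the honeycomb lattice, with $p_c=1-2\sin(\pi/18)\approx0.6527$ [14]. Then $L$ is the kagome lattice.

In three dimensions take the hyperhoneycomb lattice, defined as follows. In $\mathbb Z^3$, join $\mathbf n$ to $\mathbf n\pm\mathbf e_1$ if $n_3$ is even and to $\mathbf n\pm\mathbf e_2$ if $n_3$ is odd. Also join it to $\mathbf n+\mathbf e_3$ if $n_1+n_2+n_3$ is even, and keep one connected component. The map $\mathbf n\mapsto(n_1+n_2,n_3)$ is a covering of the honeycomb lattice in its brick-wall form. Passing to a cover cannot increase the threshold [15], so $p_c<2/3$ here too.

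An obstacle occupies one site of $L$. A fluid particle is a dimer on two adjacent sites, and it moves by pivoting about one end onto a vacant neighbour of that end. The void $V$ is now the set of sites without obstacles. Obstacles equilibrated alone are independent, so $\phi_p=1-p_c$. Define

$$\kappa(p)=\frac{(1-p)(2-3p)}{p\,(4-3p)},$$

and note that $\kappa(p_c)>0$.

**Theorem 3.** *(i) The QA system is arrested for $\phi_2>\phi_p$ at every dimer activity $z$. There is $z_0>0$ such that it is delocalized for all $0<\phi_2<\phi_p$ and $0<z<z_0$.*

*(ii) Let $0<\kappa'<\kappa(p_c)$, let $\phi_2$ be near $\phi_p$, and let $\phi_1>0$ be sufficiently small. The EM system is delocalized if*

$$\phi_2<\phi_p\left(1+\tfrac12\kappa'\phi_1\right). \tag{6}$$

*It is arrested if $\phi_2>\phi_p+C\phi_1$, for a constant $C$.*

The first step is to show that a dilute dimer fluid cannot plug a percolating void.

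**Lemma 3.** *Let $V$ be translation invariant, with single-site conditional probabilities bounded away from $0$ and $1$, and suppose it percolates with positive probability. Given $V$, let the dimers be in equilibrium at activity $0<z<z_0=48^{-6}$. Then the system is delocalized.*

*Proof.* Given $V$, any $j$ specified bonds all carry dimers with probability at most $z^j$. There are at most $3^n$ self-avoiding paths of $n$ sites from a given site, and each touches at most $4n$ bonds. The probability that one of them has at least $n/3$ covered sites is thus at most $(48z^{1/6})^n$. By the Borel–Cantelli lemma, the following holds almost surely.

**(P)** *Along every infinite self-avoiding path in $V$, the number of vacant sites minus the number of covered sites tends to $+\infty$.*

Finitely many moves preserve (P).

Let $D\subset V$ be infinite and connected, and suppose it contains entirely every dimer that it meets. We claim that any finite $K\subset D$ can be vacated by moves within $D$. Take a covered site $x_0\in K$ and a geodesic ray $x_0,x_1,\dots$ in $D$. The ray has no chords, so a dimer meeting the segment $x_0,\dots,x_n$ either lies along it or has exactly one end on it. Call the latter transversal.

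Whenever $x_i$ is covered and $x_{i+1}$ is vacant, with $i<n$, pivot the dimer about $x_i$ onto $x_{i+1}$. Either an aligned dimer advances or a transversal one becomes aligned, so the procedure terminates. It conserves the number of vacancies on the segment minus the number of transversal dimers.

At the end, the vacancies form an initial piece of the segment at least as long as this conserved number. By (P), for large $n$ that piece contains every visit of the ray to $K$. No site off the ray has become covered, so $K$ has fewer covered sites than before. Iterating proves the claim.

The infinite cluster of $V$ is unique [16]. A *dead end* is a pair of adjacent sites of this cluster with exactly one void neighbour outside the pair. Dead ends occur with positive probability: take a geodesic ray and turn all neighbours of $x_0,x_1$ other than $x_0,x_1,x_2$ into obstacles.

By Poincaré recurrence, if a given pair $X$ is a dead end then almost surely there are infinitely many. Each is vacant with probability at least $(1+z)^{-7}$, given $V$ and the bonds not touching it. So infinitely many are vacant, and with positive probability $X$ carries a dimer.

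For a distant vacant dead end $Y$, let $D$ be the infinite cluster with $X$ and $Y$ removed. It is still connected. Vacate a path in $D$ between $X$ and $Y$, move the tagged dimer along it, and reverse the other moves. Thus $Y$ is an outlet, and Lemma 1 applies. ∎

*Proof of Theorem 3.* In the QA system $V$ is independent percolation. Part (i) follows from Lemma 3 and the exponential decay of subcritical clusters [17].

In the EM system write the obstacle activity as $(1-p)/p$. Summing over obstacles leaves a monomer–dimer system of activity $zp^2$, whose equilibrium state is unique [18]. Uncovered sites are independently vacant with probability $p$. Hence

$$\phi_1=4zp^2+O(z^2),\qquad \phi_2=(1-p)(1-\phi_1). \tag{7}$$

In a finite box, $V$ has weight $\theta^{|V|}Q_V$, where $\theta=p/(1-p)$ and $Q_V$ is the dimer partition function on $V$. For $x\notin V$,

$$Q_{V\cup x}=Q_V+z\sum_{y\in V,\;y\sim x}Q_{V\setminus y},\qquad \frac1{1+4z}\le \frac{Q_{V\setminus y}}{Q_V}\le1 .$$

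So if $x$ has $n$ void neighbours, its conditional odds of being void lie in

$$\left[\theta\Big(1+\frac{nz}{1+4z}\Big),\ \theta(1+4z)\right]. \tag{8}$$

The upper bound shows that $V$ is dominated by independent percolation of density $p+O(z)$. Together with (7), this gives the arrest statement in (ii).

For delocalization we compare $V$ with a simpler set $\omega$. Mark the sites of $L$ independently with probability $p=1-e^{-\sigma}$, and its bonds with probability $1-e^{-\tau}$. Let $\omega$ consist of the marked sites and the ends of the marked bonds. In a finite box its weight is proportional to

$$\theta^{|\omega|}\sum_{E}(e^\tau-1)^{|E|}\,p^{-c(E)},$$

where $E$ runs over sets of bonds inside $\omega$ and $c(E)$ counts the sites they touch. Each added bond raises $c(E)$ by at most two. The conditional odds for $\omega$ therefore lie in

$$\left[\theta,\ \theta\,\big(1+(e^\tau-1)/p^2\big)^n\right]. \tag{9}$$

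Choose $\tau$ so that the upper end of (9) equals the lower end of (8) at $n=4$. Then $\tau=\phi_1/4+O(\phi_1^2)$. By convexity, the upper end of (9) is at most the lower end of (8) for $0\le n\le4$, and both increase with $n$. Holley's criterion [19] shows that $V$ stochastically dominates $\omega$, and this passes to infinite volume.

It remains to locate the threshold of $\omega$. We use a differential inequality in the manner of Aizenman and Grimmett [20]. Here its constant must be explicit, because the gain from the dimers has to exceed the porosity they add.

Let $f(\omega)$ indicate that two vertices $o,o'$ of $G$ are connected, within a finite region, by bonds belonging to $\omega$. Put $\Phi=\langle f\rangle$. For each triangle $\Delta$ of $L$ define

$$I_\Delta=\sum_{x\in\Delta}\langle f(\omega\cup x)-f(\omega)\rangle,\qquad J_\Delta=\sum_{\{x,y\}\subset\Delta}\langle f(\omega\cup\{x,y\})-f(\omega)\rangle .$$

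Each site of $L$ is in two triangles and each bond in one. Russo's formula gives $2\partial_\sigma\Phi=\sum_\Delta I_\Delta$ and $\partial_\tau\Phi=\sum_\Delta J_\Delta$.

Fix $\omega$ outside a triangle whose vertex in $G$ is neither $o$ nor $o'$. A connection through that vertex needs one open bond leading to $o$ and another leading to $o'$. So $f$ is either constant or, after relabelling the three sites, one of two functions. For independent sites of density $p$, direct evaluation gives:

| $f$ | $I_\Delta$ | $J_\Delta-2I_\Delta$ |
|---|---|---|
| $\omega_1\omega_2$ | $2p(1-p)$ | $(1-p)^2$ |
| $\omega_1\max(\omega_2,\omega_3)$ | $p(1-p)(4-3p)$ | $(1-p)^2(2-3p)$ |

In both cases $J_\Delta\ge[2+\kappa(p)]I_\Delta$. By (9), the actual conditional law on the triangle differs from the independent one by a factor $1+O(\tau)$, uniformly in the outside configuration.

Choose $\kappa'<\kappa''<\kappa(p_c)$. For $p$ near $p_c$ and small $\tau$, we obtain $J_\Delta\ge(2+\kappa'')I_\Delta$. For the two triangles at $o$ and $o'$ we have $J_\Delta\ge0$ and $I_\Delta\le3\Phi/p$. Summing over triangles,

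$$\partial_\tau\Phi\ge(4+2\kappa'')\,\partial_\sigma\Phi-C\Phi, \tag{10}$$

with $C$ independent of $o$, $o'$ and the region.

Integrate (10) along a line of constant $\sigma_0=\sigma+(4+2\kappa'')\tau$. This gives $\Phi(\sigma,\tau)\ge e^{-C\tau}\Phi(\sigma_0,0)$. Now let the region grow. If $e^{-\sigma_0}<\phi_p$, the right side concerns supercritical independent percolation. It is bounded below uniformly in $o'$, by Harris' inequality and uniqueness of the infinite cluster.

Thus $\omega$, and with it $V$, percolates whenever $1-p<\phi_p\,e^{(4+2\kappa'')\tau}$. By (7), this condition reads

$$\phi_2<\phi_p\left[1+\tfrac12\kappa''\phi_1+O(\phi_1^2)\right],$$

which follows from (6) for small $\phi_1$. Lemma 3 completes the proof. ∎

These results separate two effects of the fluid. The first is templating, which is known to open the pore space [21] and was proposed in Ref. [2] as the origin of the pocket. It acts at first order in $\phi_1$, and only in EM systems. It appears as the term $(k-1)a_1$ in Eq. (3) and as the excess $J_\Delta-2I_\Delta$ for dimers.

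The second effect is mutual obstruction. On the Bethe lattice it requires at least two fluid particles, so it is weaker at low density. It bends the QA line inward and eventually closes the EM pocket.

That a QA threshold cannot exceed the void percolation threshold is elementary, since the matrix is independent of the fluid. Theorems 2 and 3 determine what happens below this bound: the line recedes strictly in one model and is exactly flat at low density in the other. The small QA pocket of MCT and SCGLE theory has no counterpart in either model.

In summary, we have derived the different arrest scenarios of QA and EM systems directly from local hard-particle dynamics. Equations (1) and (2) give the complete EM localization line of lattice hard spheres on the Bethe lattice, and Eq. (4) gives the slope at which its pocket opens. Theorem 3 proves EM reentrance and an exactly constant QA threshold on lattices in two and three dimensions. The finite-dimensional results concern low fluid densities, and delocalization has been proved as a divergence of the mean squared displacement. We have not proved a positive diffusion coefficient, or EM reentrance for hard spheres in the continuum.

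---

[1] W. G. Madden and E. D. Glandt, J. Stat. Phys. **51**, 537 (1988).

[2] K. Kim, K. Miyazaki and S. Saito, EPL **88**, 36002 (2009); J. Phys.: Condens. Matter **23**, 234123 (2011).

[3] J. Kurzidim, D. Coslovich and G. Kahl, Phys. Rev. Lett. **103**, 138303 (2009); Phys. Rev. E **82**, 041505 (2010).

[4] V. Krakoviack, Phys. Rev. Lett. **94**, 065703 (2005); Phys. Rev. E **75**, 031503 (2007); **79**, 061501 (2009).

[5] R. Juárez-Maldonado and M. A. Chávez-Rojo, arXiv:1108.6291.

[6] V. Krakoviack, arXiv:1110.0606.

[7] G. Szamel and E. Flenner, arXiv:1204.6300.

[8] C. Toninelli, G. Biroli and D. S. Fisher, J. Stat. Phys. **120**, 167 (2005); M. Sellitto, G. Biroli and C. Toninelli, Europhys. Lett. **69**, 496 (2005).

[9] H. Ikeda and K. Miyazaki, arXiv:1505.02912; H. Ikeda, K. Miyazaki and G. Biroli, arXiv:1609.02683.

[10] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).

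[11] F. P. Kelly, J. R. Stat. Soc. B **47**, 379 (1985).

[12] E. D. Demaine et al., Theor. Comput. Sci. **600**, 132 (2015), arXiv:1406.6576, Sec. 3.

[13] R. Lyons, Ann. Probab. **20**, 2043 (1992).

[14] J. C. Wierman, Adv. Appl. Probab. **13**, 298 (1981).

[15] I. Benjamini and O. Schramm, Electron. Commun. Probab. **1**, 71 (1996).

[16] R. M. Burton and M. Keane, Commun. Math. Phys. **121**, 501 (1989).

[17] T. Antunović and I. Veselić, J. Stat. Phys. **130**, 983 (2008).

[18] O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972); J. van den Berg, in *Perplexing Problems in Probability* (Birkhäuser, 1999).

[19] R. Holley, Commun. Math. Phys. **36**, 227 (1974); H.-O. Georgii, O. Häggström and C. Maes, in *Phase Transitions and Critical Phenomena*, Vol. 18 (Academic Press, 2001).

[20] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[21] P. R. Van Tassel, Phys. Rev. E **60**, R25 (1999).
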